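\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\reals{{\mathbb R}}
\def\normal{{\mathsf N}}
\def\Var{{\mathsf{Var}}}
\def\prox{{\mathsf{prox}}}
\def\eps{\varepsilon}
\def\cC{{\mathcal C}}
\def\sR{{\mathsf R}}
\def\sW{{\mathsf W}}
\def\sD{{\mathsf D}}
\def\sq{{\mathsf q}}
\def\Ropt{{\mathsf R}^{\mathsf{opt}}}
\def\bbeta{{\boldsymbol\beta}}
\def\hbeta{\widehat{\boldsymbol\beta}}
\def\obeta{\bar{\boldsymbol\beta}}
\def\bX{{\boldsymbol X}}
\def\bI{{\boldsymbol I}}
\def\bg{{\boldsymbol g}}
\def\bh{{\boldsymbol h}}
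\def\bu{{\boldsymbol u}}
\def\bw{{\boldsymbol w}}
\def\bx{{\boldsymbol x}}
\def\by{{\boldsymbol y}}
\def\bz{{\boldsymbol z}}
\def\bzero{{\boldsymbol 0}}
\def\op{o_{\mathrm p}}
\def\Op{O_{\mathrm p}}
\DeclareMathOperator*{\pliminf}{p-liminf}

\title{A Short Proof of the Convex Lower Bound\\ in High-Dimensional Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear regression with a standard Gaussian design and with sample size proportional to the dimension, convex penalized least squares can do no better than the best proximal operator does in a Gaussian sequence model at a certain noise level. Celentano and Montanari proved this for all penalties of ``bounded width,'' and showed that the bound is tight when the limiting ratio of observations to parameters exceeds one. Their proof perturbs the penalty, solves a pair of fixed point equations by a topological argument, and analyzes a message passing algorithm.

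We give a short proof of the whole theorem that takes none of these steps. We fix a trial noise level, choose one scalar by the intermediate value theorem, and use Gordon's inequality to decide whether the error lies above or below the trial value. The same comparison gives both the lower bound and its tightness. It also shows that the width condition can be dropped when the minimizer is unique, as Celentano and Montanari conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we observe a matrix $\bX\in\reals^{n\times p}$ with standard Gaussian entries, together with responses
\begin{equation}\label{eq:model}
\by=\bX\bbeta_0+\bw ,
\end{equation}
and that we estimate $\bbeta_0$ using a convex penalty $\rho$:
\begin{equation}\label{eq:estimator}
\hbeta_{\mathsf{cvx}}\in\arg\min_{\bbeta}\Big\{\frac1n\|\by-\bX\bbeta\|^2+\rho(\bbeta)\Big\}.
\end{equation}
The main theorem of Celentano and Montanari \cite[Theorem 1]{CM22} bounds the error of \eqref{eq:estimator} from below when $n/p\to\delta$, for essentially every choice of $\rho$. It underlies their results on the gap between convex methods and Bayesian estimation.

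Their proof derives this inequality from an exact formula for the error of a nearby estimator. Exact formulas are hard to obtain in this generality. The penalty may be non-separable, may take infinite values, and may change arbitrarily with $p$, so that the error need not converge or even stay bounded. This suggests the following question:
\begin{itemize}
\item[] \emph{Can one tell whether the error of \eqref{eq:estimator} exceeds a given value without computing the error?}
\end{itemize}
We show that one can, and that the theorem then follows quickly.

\subsection{Summary of contributions}

The proof in \cite[Appendices B--G]{CM22} adds to $\rho$ an oracle term centered at $\bbeta_0$. It bounds the solutions of two coupled equations for an effective noise level $\tau$ and an effective regularization $\lambda$, proves by plane topology that a solution exists, and extracts limits by the Arzel\`a--Ascoli theorem. It then shows that an approximate message passing (AMP) iteration converges to the oracle estimator, and applies the state evolution theorem of \cite{BMN20}. Our contributions are as follows.
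\begin{enumerate}
\item We compare the linear model with the sequence model at a noise level $\tau$ that is \emph{prescribed in advance} (Proposition \ref{prop:main}). Only $\lambda$ has to be solved for. The proof bounds Gordon's auxiliary objective from above at one explicit point, and from below by completing a square.
\item We deduce the theorem of \cite{CM22} in full (Theorem \ref{thm:main}). This includes arbitrary collections of penalties closed under scaling, random and deterministic signals, priors with only two moments, zero noise, arbitrary tie-breaking, and tightness for $\delta>1$.
\item The comparison needs no bounds on $\lambda$. As a result, we can remove the bounded width condition for unique minimizers and, more generally, for the minimizer of least norm (Corollary \ref{cor:unique}). This proves conjecture (i) of \cite[Appendix I]{CM22}.
\end{enumerate}
We use no result of \cite{CM22} and no asymptotic characterization of any estimator. Beyond elementary convex analysis and probability, the inputs are the Gaussian Poincar\'e inequality and Gordon's inequality. The short proof of the latter is included.

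\subsection{Related literature}

Gordon's comparison inequality appears in \cite{Gor85,Gor88}. Stojnic \cite{Sto13} observed that convex duality makes it two-sided, and Thrampoulidis, Oymak and Hassibi \cite{TOH15} gave the formulation that we use. We borrow two standard devices from this line of work, see in particular \cite{TAH18,MM21}. One is to locate a minimizer by comparing the minima of the objective over two sets. The other is to replace the square root in Gordon's objective by a quadratic. The general theorem of \cite{TAH18} assumes that certain Moreau envelopes converge and that a limiting scalar problem has a unique minimizer. Celentano and Montanari point to the difficulty of checking its conditions as a reason for giving their own argument.

Closest to Proposition \ref{prop:main} are two later applications of Gordon's inequality. Celentano \cite{Cel19} characterizes least squares with a general symmetric penalty, given a solution of the fixed point equations. Han \cite{Han22} determines the risk of least squares under a convex constraint. His non-degeneracy condition corresponds to positivity, at the fixed point, of the quantity $\sq$ in \eqref{eq:q} below. For separable losses and penalties, Bellec and Koriyama \cite{BK23} solve the fixed point equations by way of a convex program in Hilbert space. Our argument differs from all of these in working away from the fixed point. The amount by which the fixed point equation fails is what absorbs our error terms.

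Tan, Yang and Rush \cite{TYR26} recently proved a convex lower bound for right-rotationally invariant designs and fixed separable penalties. Like \cite{CM22}, they use a quadratic perturbation, a fixed point analysis and message passing. We do not treat such designs.

Finally, deriving concentration of the error of a proximal operator from its Lipschitz property is a known technique, see \cite{vdGW15}. The coupling of deterministic with random signals in Appendix \ref{app:prop}, and inequality \eqref{eq:prox-lambda}, are also used in \cite{CM22}.

\subsection{Notations}

A \emph{penalty} is a lower semi-continuous (lsc), proper, convex function $\rho:\reals^p\to\reals\cup\{\infty\}$. It is \emph{symmetric} if it is invariant under permutations of the coordinates. We write $\prox[\rho](\by)=\arg\min_{\bx}\{\frac12\|\by-\bx\|^2+\rho(\bx)\}$, where $\|\cdot\|$ is the Euclidean norm, and $x_+=\max\{x,0\}$. ``With high probability'' means with probability tending to one as $p\to\infty$. The symbols $\op$ and $\Op$ have their usual meaning, and
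\[
\pliminf_{p\to\infty}Z_p=\sup\big\{t\in\reals:\ \P(Z_p<t)\to0\big\}.
\]
If \eqref{eq:estimator} has no minimizer, the error is $\infty$ by convention. If it has several, $\hbeta_{\mathsf{cvx}}$ may be any of them, and the choice may depend on $\bbeta_0$.

\section{The convex lower bound and a comparison at one noise level}

Fix $\delta\in(0,\infty)$, $\sigma\ge0$, and a probability measure $\pi$ on $\reals$ with finite second moment. We adopt the assumptions of \cite{CM22} and their names.
\begin{description}
\item[High Dimensional Asymptotics (HDA).] We have $X_{ij}\stackrel{\mathrm{iid}}\sim\normal(0,1)$, and $n/p\to\delta$ as $p\to\infty$.
\item[Deterministic Signal and Noise (DSN).] The vectors $\bbeta_0$ and $\bw$ are non-random, $\|\bw\|^2/n\to\sigma^2$, and the empirical distribution of the entries of $\sqrt p\,\bbeta_0$ tends to $\pi$ in the Wasserstein distance of order~2.
\item[Random Signal and Noise (RSN).] We have $\sqrt p\,\beta_{0j}\stackrel{\mathrm{iid}}\sim\pi$ and $\bw\sim\normal(\bzero,\sigma^2\bI_n)$, with $\bbeta_0,\bw,\bX$ independent.
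\end{description}

\subsection{The convex lower bound}

Let $\obeta\in\reals^p$ satisfy $\sqrt p\,\bar\beta_j\stackrel{\mathrm{iid}}\sim\pi$, and let $\bz\sim\normal(\bzero,\bI_p/p)$ be independent of it. The sequence model at noise level $\tau$ is $\by_\tau=\obeta+\tau\bz$. The risk and (for $\tau>0$) the width of a penalty in this model are
\[
\sR(\tau,\rho)=\E\|\prox[\rho](\by_\tau)-\obeta\|^2,\qquad
\sW(\tau,\rho)=\frac1\tau\E\<\bz,\prox[\rho](\by_\tau)\>.
\]
Both are finite, since proximal operators are Lipschitz.

For each $p$, let $\cC_p$ be a non-empty set of penalties on $\reals^p$ that is closed under multiplication by positive scalars. Let $\cC$ be the set of sequences $\{\rho_p\}$ with $\rho_p\in\cC_p$. With $\sup\emptyset=0$, put
\begin{equation}\label{eq:taustar}
\Ropt(\tau)=\liminf_{p\to\infty}\inf_{\rho\in\cC_p}\sR(\tau,\rho),\qquad
\tau_*^2=\sup\big\{\tau^2:\ \delta\tau^2-\sigma^2<\Ropt(\tau)\big\}\in[0,\infty].
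\end{equation}
These are called $\mathsf{R^{opt}_{seq,cvx}}(\tau;\pi)$ and $\tau^2_{\mathsf{reg,cvx}}$ in \cite{CM22}.

\begin{definition}
A sequence $\{\rho_p\}\in\cC$ has \emph{$\delta$-bounded width}, written $\{\rho_p\}\in\cC_{\delta,\pi}$, if each compact $T\subset(0,\infty)$ admits $\bar\lambda<\infty$ with
$\limsup_{p\to\infty}\sup_{\lambda>\bar\lambda,\,\tau\in T}\sW(\tau,\lambda\rho_p)<\delta$.
\end{definition}

\begin{theorem}[Celentano and Montanari]\label{thm:main}
Assume HDA. Assume also either RSN, or DSN with every penalty in every $\cC_p$ symmetric. Then
\begin{equation}\label{eq:lower}
\inf_{\{\rho_p\}\in\cC_{\delta,\pi}}\ \pliminf_{p\to\infty}\|\hbeta_{\mathsf{cvx}}-\bbeta_0\|^2\ \ge\ \delta\tau_*^2-\sigma^2 .
\end{equation}
If $\delta>1$, then $\cC_{\delta,\pi}=\cC$, equality holds in \eqref{eq:lower}, and the infimum is attained.
\end{theorem}

\noindent We prove Theorem \ref{thm:main} in Appendix \ref{app:thm}, as a consequence of the proposition stated next.

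\subsection{A comparison at one noise level}

Let $\sD(\tau,\rho)=\E\|\by_\tau-\prox[\rho](\by_\tau)\|^2$ be the mean squared residual in the sequence model. Expanding the square gives $\sD=\tau^2-2\tau^2\sW+\sR$. We may therefore define $\sq$ by either of the formulas
\begin{subequations}\label{eq:q}
\begin{align}
2\sq(\tau,\rho)&=(\delta-1)\tau^2+\sigma^2+\sD(\tau,\rho)\label{eq:q-D}\\
&=\big[\sR(\tau,\rho)-(\delta\tau^2-\sigma^2)\big]+2\tau^2\big[\delta-\sW(\tau,\rho)\big].\label{eq:q-RW}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:main}
Let $p$ range over an infinite set of integers, and let $\rho_p$ be penalties. Assume HDA, and either RSN, or DSN with all $\rho_p$ symmetric. Fix $\tau,r>0$ with $r^2=\delta\tau^2-\sigma^2$. Suppose that the numbers $\lambda_p>0$ satisfy
\begin{equation}\label{eq:calibration}
2\lambda_p\,\sq(\tau,\lambda_p\rho_p)=\delta\tau^2,
\end{equation}
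and set $R_p=\sR(\tau,\lambda_p\rho_p)$.
\begin{enumerate}[(i)]
\item If $\liminf_p R_p>r^2$, then with high probability no minimizer in \eqref{eq:estimator} is within distance $r$ of $\bbeta_0$.
\item If $\limsup_p R_p<r^2$, then with high probability minimizers exist, and all of them are within distance $r$ of $\bbeta_0$.
\end{enumerate}
\end{proposition}

\noindent The proof is in Appendix \ref{app:prop}. Informally:
\begin{itemize}
\item[] \emph{Once $\lambda$ is calibrated by \eqref{eq:calibration}, the squared error in the linear model and the risk in the sequence model fall on the same side of $\delta\tau^2-\sigma^2$.}
\end{itemize}
The usual fixed point equations are $\sR=\delta\tau^2-\sigma^2$ and $2\lambda(1-\sW/\delta)=1$. By \eqref{eq:q-RW}, equation \eqref{eq:calibration} reduces to the second of these when the first holds. We use it when the first fails.

\subsection{The role of the width assumption}

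The proof of \eqref{eq:lower} uses only the following consequence of $\delta$-bounded width:
\begin{equation}\label{eq:weak-width}
\text{for each $\tau>0$ and all large $p$,}\qquad \sW(\tau,\lambda\rho_p)\le\delta\quad\text{for all large $\lambda$.}
\end{equation}
Here the threshold for $\lambda$ may depend on $p$. Any ridge term, however small, therefore enforces \eqref{eq:weak-width}. Some condition is needed when ties can be broken using $\bbeta_0$ \cite[Appendix I]{CM22}, but the next result shows that ties are the only obstruction.

\begin{corollary}\label{cor:unique}
Assume HDA. Let $\cC_p$ consist of all penalties under RSN, or of all symmetric penalties under DSN. For any $\{\rho_p\}\in\cC$, the minimizer $\hbeta^\circ$ of least norm in \eqref{eq:estimator} satisfies
\[
\pliminf_{p\to\infty}\|\hbeta^\circ-\bbeta_0\|^2\ge\delta\tau_*^2-\sigma^2 .
\]
In particular, no width condition is needed if the minimizer is unique with high probability.
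\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Let $J$ be the objective in \eqref{eq:estimator}, let $E_p$ be the event that it has a minimizer, and let $\hbeta^\eps$ minimize $J+\eps\|\cdot\|^2$. On $E_p$, comparison with $\hbeta^\circ$ gives $\|\hbeta^\eps\|\le\|\hbeta^\circ\|$ and $J(\hbeta^\eps)\le\min J+\eps\|\hbeta^\circ\|^2$. Since $J$ is lsc, $\hbeta^\eps\to\hbeta^\circ$ as $\eps\downarrow0$. Hence there are non-random $\eps_p>0$ with
\[
\P\big(E_p\cap\{\|\hbeta^{\eps_p}-\hbeta^\circ\|>1/p\}\big)\le1/p .
\]
The penalty $\rho_p'=\rho_p+\eps_p\|\cdot\|^2$ lies in $\cC_p$, and $\sW(\tau,\lambda\rho_p')\le(1+2\lambda\eps_p)^{-1}$ by \eqref{eq:width-bound}. So $\{\rho_p'\}$ satisfies \eqref{eq:weak-width}, and the lower bound holds for $\hbeta^{\eps_p}$. It passes to $\hbeta^\circ$, whose error is infinite outside $E_p$.
\end{proof}

\appendix

\section{Concentration and comparison lemmas}\label{app:lemmas}

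Proposition \ref{prop:main} rests on two lemmas. The standard facts used here and below are stated in Appendix \ref{app:tools}.

\begin{lemma}\label{lem:conc}
Let $F_p:\reals^{2p}\to[0,\infty)$ be $K$-Lipschitz, with $K$ independent of $p$. If $\|\bbeta_0-\obeta\|=\op(1)$, then
$F_p(\bbeta_0,\bz)=\big(\E F_p(\obeta,\bz)^2\big)^{1/2}+\op(1)$.
\end{lemma}

\begin{proof}
By the Lipschitz property we may replace $\bbeta_0$ with $\obeta$. Since $0\le(\E F_p^2)^{1/2}-\E F_p\le(\Var F_p)^{1/2}$, it suffices to show that $\Var F_p(\obeta,\bz)\to0$. Realize $\sqrt p\,\bar\beta_j$ as $T(\xi_j)$, where the $\xi_j$ are independent standard Gaussians and $T$ is the quantile transform. Given $\eps>0$, choose a Lipschitz $T_\eps$ with $\E(T(\xi_1)-T_\eps(\xi_1))^2\le\eps^2$. Replacing $T$ with $T_\eps$ changes $F_p$ by at most $K\eps$ in $L^2$. The result is an $O(p^{-1/2})$-Lipschitz function of $2p$ independent standard Gaussians, so its variance is $O(1/p)$ by \eqref{eq:poincare}. Thus $\limsup_p\Var F_p\le K^2\eps^2$.
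\end{proof}

Let $\bg\sim\normal(\bzero,\bI_n)$ be independent of $\bz$. In terms of $\bh=\bbeta-\bbeta_0$, the objective in \eqref{eq:estimator} and Gordon's auxiliary objective are
\begin{gather*}
L(\bh)=\frac1n\|\bX\bh-\bw\|^2+\rho(\bbeta_0+\bh),\qquad
\ell(\bh)=a(\bh)_+^2+\rho(\bbeta_0+\bh),\\
\text{where}\qquad a(\bh)=\frac1{\sqrt n}\big\|\,\|\bh\|\bg-\bw\big\|-\sqrt{\frac pn}\,\<\bz,\bh\>.
\end{gather*}

\begin{lemma}\label{lem:compare}
Fix $\bbeta_0$, $\bw$, a penalty $\rho$, a non-empty compact $S\subset\reals^p$, and $c\in\reals$. Then
$\P(\min_SL<c)\le2\P(\min_S\ell\le c)$. If $S$ is convex, then also $\P(\min_SL>c)\le2\P(\min_S\ell\ge c)$.
\end{lemma}

\begin{proof}
The Moreau envelopes $\rho^{(k)}(\bx)=\min_{\bx'}\{\rho(\bx')+k\|\bx-\bx'\|^2\}$ are finite and convex, and increase to $\rho$ as $k\to\infty$. Apply Lemma \ref{lem:gordon} with $\bg'=-\sqrt p\,\bz$, $U=\{\|\bu\|\le k\}$ and
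\[
\psi(\bh,\bu)=-\<\bu,\bw\>-\frac n4\|\bu\|^2+\rho^{(k)}(\bbeta_0+\bh),
\]
and call the two min-max values $\Phi_k$ and $\phi_k$. The inner maxima over $\bu$ are continuous in $\bh$ and increase to $L(\bh)$ and $\ell(\bh)$, respectively. Since $S$ is compact, $\Phi_k\uparrow\min_SL$ and $\phi_k\uparrow\min_S\ell$, the value $\infty$ being allowed. Therefore
\[
\P(\min_SL<c)\le\P(\Phi_k<c)\le2\P(\phi_k\le c)\to2\P(\min_S\ell\le c).
\]
For convex $S$, we have $\P(\Phi_k>c)\le2\P(\phi_k\ge c)\le2\P(\min_S\ell\ge c)$, and the left-hand side tends to $\P(\min_SL>c)$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{app:prop}

We may assume that $\|\bbeta_0-\obeta\|=\op(1)$. Under RSN, take $\obeta=\bbeta_0$. Under DSN, draw $\obeta$ independently of $\bX$, and rearrange the entries of $\bbeta_0$ so that they are ordered like those of $\obeta$. This does not change the probabilities in (i) and (ii), because $\rho_p$ is symmetric and the columns of $\bX$ are exchangeable. Now $\|\bbeta_0-\obeta\|$ is the Wasserstein distance between the empirical distributions of $\sqrt p\,\bbeta_0$ and $\sqrt p\,\obeta$. These both tend to $\pi$, the second in probability by the law of large numbers.

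Take $\bg,\bz$ independent of $(\bbeta_0,\obeta,\bw)$. We drop the index $p$ from $\rho_p$ and $\lambda_p$, and write
\[
\nu=\sqrt\delta\,\tau,\qquad N(\bh)=\sqrt{\sigma^2+\|\bh\|^2},\qquad q=\sq(\tau,\lambda\rho),\qquad
\Delta=\Big|\sqrt{\sigma^2+R_p}-\nu\Big| .
\]
The function $N$ is 1-Lipschitz, and $N(\bh)=\nu$ exactly when $\|\bh\|=r$. Equation \eqref{eq:calibration} says that $q>0$ and $\lambda=\nu^2/(2q)$. In both cases (i) and (ii) we have $\liminf_p\Delta>0$, and hence $1+\sqrt{R_p}=O(\Delta)$. We will find a gap of order $\Delta^2$ between two minima, while every error term will be $\op(\Delta)$. In particular, $R_p$ need not be bounded.

\subsection{The test point}

Put $f(\bh)=\lambda\rho(\bbeta_0+\bh)$ and
\begin{equation}\label{eq:Q}
Q(\bh)=\frac{\nu^2+N(\bh)^2}2-\tau\<\bz,\bh\>=\frac12\|\bh-\tau\bz\|^2+\frac{\nu^2+\sigma^2-\tau^2\|\bz\|^2}2 .
\end{equation}
The function $Q+f$ is minimized at the error of the proximal operator,
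$\bh_*=\prox[\lambda\rho](\bbeta_0+\tau\bz)-\bbeta_0$. Let $M=Q(\bh_*)+f(\bh_*)$. By strong convexity,
\begin{equation}\label{eq:strong}
Q(\bh)+f(\bh)\ge M+\frac12\|\bh-\bh_*\|^2\qquad\text{for all }\bh .
\end{equation}
With $m=\E[M\,|\,\bbeta_0]$, we claim that
\begin{equation}\label{eq:conc}
\|\bh_*\|=\sqrt{R_p}+\op(1),\qquad Q(\bh_*)=q+\op(\Delta),\qquad M=m+\op(\Delta).
\end{equation}
The first relation is Lemma \ref{lem:conc}, since proximal operators are 1-Lipschitz. The same lemma gives $\|\bh_*-\tau\bz\|=\sD(\tau,\lambda\rho)^{1/2}+\op(1)$, and $\sD(\tau,\lambda\rho)^{1/2}\le\sqrt{R_p}+\tau=O(\Delta)$. Squaring, and using $\|\bz\|^2=1+\op(1)$ with \eqref{eq:Q} and \eqref{eq:q-D}, we get the second relation. For the third, \eqref{eq:envelope} gives $\nabla_{\bz}M=-\tau\bh_*$. By \eqref{eq:poincare}, and because $\bh_*$ is $\tau$-Lipschitz in $\bz$,
\[
\Var(M\,|\,\bbeta_0)\le\frac{\tau^2}p\,\E\big[\|\bh_*\|^2\,\big|\,\bbeta_0\big]
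\le\frac{\tau^2}p\big(\|\bh_*\|+\tau\|\bz\|+\tau\big)^2=\Op(\Delta^2/p).
\]
Chebyshev's inequality now yields the third relation. We also note that the first relation implies
\begin{equation}\label{eq:Nstar}
(N(\bh_*)-\nu)^2=\Delta^2+\op(\Delta).
\end{equation}

\subsection{Two bounds on the auxiliary objective}

In probability, $\|\bg\|^2/n\to1$, $\<\bg,\bw\>/n\to0$ and $\|\bw\|^2/n\to\sigma^2$. Hence $\frac1n\|t\bg-\bw\|^2=\sigma^2+t^2+(1+t)^2\op(1)$, uniformly in $t\ge0$. Since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ and $\nu\sqrt{p/n}\to\tau$, it follows that
\begin{equation}\label{eq:a}
\nu a(\bh)=\nu N(\bh)-\tau\<\bz,\bh\>+e(\bh)=Q(\bh)-\frac12(N(\bh)-\nu)^2+e(\bh),
\end{equation}
where $\sup_{\bh}|e(\bh)|/(1+\|\bh\|)=\op(1)$. Moreover, $\lambda=\nu^2/(2q)$ gives
\begin{equation}\label{eq:ell}
\lambda\ell(\bh)=\frac{(\nu a(\bh))_+^2}{2q}+f(\bh).
\end{equation}

\noindent\textbf{Upper bound at the test point.}
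By \eqref{eq:conc}--\eqref{eq:a}, we have $\nu a(\bh_*)=q-\Delta^2/2+\op(\Delta)$. With high probability this is at most $q$, and then
\begin{equation}\label{eq:upper-ell}
\lambda\ell(\bh_*)\le\frac q2+M-Q(\bh_*)=m-\frac q2+\op(\Delta).
\end{equation}

\noindent\textbf{Lower bound away from the test point.}
Define a compact set $S$ and a closed ball $B$ by
\begin{align*}
&\text{case (i):}&S&=\{\|\bh\|\le r\},&B&=\{\|\bh\|\le\sqrt{R_p}+1\};\\
&\text{case (ii):}&S&=\{\|\bh\|=r\},&B&=\{\|\bh\|\le r\}.
\end{align*}
By \eqref{eq:conc}, with high probability $\bh_*\in B$ and, for every $\bh\in S$, the number $\nu$ lies in the closed interval with endpoints $N(\bh)$ and $N(\bh_*)$. In that case
\[
\|\bh-\bh_*\|^2\ge(N(\bh)-N(\bh_*))^2\ge(N(\bh)-\nu)^2+(N(\bh_*)-\nu)^2 .
\]
Apply the inequality $x_+^2/(2q)\ge x-q/2$ to \eqref{eq:ell}, and then use \eqref{eq:a}, \eqref{eq:strong} and the last display. With high probability, and uniformly over $\bh\in S$,
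\begin{align}
\lambda\ell(\bh)&\ge Q(\bh)+f(\bh)-\frac q2-\frac12(N(\bh)-\nu)^2+e(\bh)\nonumber\\
&\ge M-\frac q2+\frac12(N(\bh_*)-\nu)^2+e(\bh)
\ =\ m-\frac q2+\frac{\Delta^2}2+\op(\Delta).\label{eq:lower-ell}
\end{align}

\subsection{Returning to the linear model}

For $j=1,2$, let $c_j=(m-q/2+j\Delta^2/6)/\lambda$. These thresholds depend only on $\bbeta_0$, and $c_1<c_2$ for large $p$. Apply Lemma \ref{lem:compare} conditionally on $(\bbeta_0,\bw)$ and take expectations. By \eqref{eq:upper-ell} and \eqref{eq:lower-ell},
\[
\P(\min_BL>c_1)\le2\P(\min_B\ell\ge c_1)\to0,\qquad
\P(\min_SL<c_2)\le2\P(\min_S\ell\le c_2)\to0 .
\]
So $\min_BL<\min_SL$ with high probability, and on this event $S$ contains no minimizer of $L$. This proves (i).

In case (ii), $S$ is the boundary of $B$. The minimum of $L$ over $B$ is thus attained at an interior point, which is a global minimizer by convexity. The set of global minimizers is convex, meets $B$ and avoids its boundary, so it lies in $B$. This proves (ii).\hfill$\square$

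\section{Proof of Theorem \ref{thm:main}}\label{app:thm}

\subsection{The lower bound}

Let $\{\rho_p\}\in\cC$ satisfy \eqref{eq:weak-width}, as every member of $\cC_{\delta,\pi}$ does. We may assume that $\delta\tau_*^2>\sigma^2$, since otherwise \eqref{eq:lower} is trivial. Fix any $\tau>0$ with
\begin{equation}\label{eq:trial}
0<r^2:=\delta\tau^2-\sigma^2<\Ropt(\tau).
\end{equation}
Because $\cC_p$ is closed under scaling, there is $\eps>0$ such that, for all large $p$,
\begin{equation}\label{eq:all-lambda}
\sR(\tau,\lambda\rho_p)\ge r^2+\eps\qquad\text{for every }\lambda>0 .
\end{equation}

Fix a large $p$ and let $G(\lambda)=2\lambda\,\sq(\tau,\lambda\rho_p)$. By \eqref{eq:prox-lambda}, the function $d(\lambda)=\sD(\tau,\lambda\rho_p)^{1/2}$ satisfies $|d(\lambda)-d(\mu)|\le|1-\lambda/\mu|\,d(\mu)$. It is therefore continuous on $(0,\infty)$ and bounded on $(0,1]$. By \eqref{eq:q-D}, $G$ is continuous and tends to $0$ as $\lambda\downarrow0$. By \eqref{eq:q-RW}, \eqref{eq:weak-width} and \eqref{eq:all-lambda}, $G(\lambda)\ge\eps\lambda$ for large $\lambda$. The intermediate value theorem gives $\lambda_p>0$ with $G(\lambda_p)=\delta\tau^2$, which is \eqref{eq:calibration}.

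By \eqref{eq:all-lambda} and Proposition \ref{prop:main}(i), $\|\hbeta_{\mathsf{cvx}}-\bbeta_0\|^2>\delta\tau^2-\sigma^2$ with high probability. The supremum of the values $\tau$ satisfying \eqref{eq:trial} is $\tau_*$, whether or not it is finite. This proves \eqref{eq:lower}.

\subsection{\texorpdfstring{Tightness for $\delta>1$}{Tightness}}

Let $\delta>1$. By \eqref{eq:width-bound} we always have $\sW\le1$, so $\cC_{\delta,\pi}=\cC$. If $\tau_*=\infty$, every sequence attains equality in \eqref{eq:lower}. Otherwise, let $\tau_*<\tau'<\tau$. As proximal operators are 1-Lipschitz, $\sR(\tau,\rho)^{1/2}\le\sR(\tau',\rho)^{1/2}+\tau-\tau'$ for every $\rho$, and the same holds for $\Ropt$. With \eqref{eq:taustar}, this gives
\[
\sqrt{\sigma^2+\Ropt(\tau)}\le\sqrt{\sigma^2+\Ropt(\tau')}+\tau-\tau'\le\sqrt\delta\,\tau'+\tau-\tau'<\sqrt\delta\,\tau .
\]
Along a subsequence of dimensions, we can therefore choose $\tilde\rho_p\in\cC_p$ with $\sR(\tau,\tilde\rho_p)\to\Ropt(\tau)<\delta\tau^2-\sigma^2$. By \eqref{eq:q-D}, $\sq(\tau,\tilde\rho_p)>0$. Set
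\[
\lambda_p=\frac{\delta\tau^2}{2\sq(\tau,\tilde\rho_p)},\qquad\rho_p=\tilde\rho_p/\lambda_p\in\cC_p .
\]
Then \eqref{eq:calibration} holds. By Proposition \ref{prop:main}(ii), $\|\hbeta_{\mathsf{cvx}}-\bbeta_0\|^2\le\delta\tau^2-\sigma^2$ with high probability along the subsequence.

Taking $\tau=\tau_*+1/k$, we find dimensions $p_1<p_2<\cdots$ and penalties $\rho_{p_k}\in\cC_{p_k}$ whose squared error is at most $\delta(\tau_*+1/k)^2-\sigma^2$ with probability at least $1-1/k$. Any sequence in $\cC$ with these terms attains equality in \eqref{eq:lower}.\hfill$\square$

\section{Useful tools}\label{app:tools}

Everything in this appendix is known.

\paragraph{Proximal operators.} We use the following textbook facts about a penalty $\rho$, see \cite{BC17}. We have $\bx=\prox[\rho](\by)$ if and only if $\by-\bx\in\partial\rho(\bx)$. If $\rho-\frac\kappa2\|\cdot\|^2$ is convex for some $\kappa\ge0$, then $\prox[\rho]$ is $(1+\kappa)^{-1}$-Lipschitz. The Moreau envelope is differentiable, with
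\begin{equation}\label{eq:envelope}
\nabla_{\by}\min_{\bx}\Big\{\frac12\|\by-\bx\|^2+\rho(\bx)\Big\}=\by-\prox[\rho](\by).
\end{equation}
Two consequences were used above. First, the Lipschitz bound gives
\begin{equation}\label{eq:width-bound}
\sW(\tau,\rho)=\frac1\tau\E\big\<\bz,\prox[\rho](\obeta+\tau\bz)-\prox[\rho](\obeta)\big\>\le\frac1{1+\kappa}.
\end{equation}
Second, let $\lambda,\mu>0$ and $\bx=\prox[\mu\rho](\by)$. The subgradient characterization shows that $\bx=\prox[\lambda\rho]\big(\bx+\frac\lambda\mu(\by-\bx)\big)$. Since $\prox[\lambda\rho]$ is 1-Lipschitz,
\begin{equation}\label{eq:prox-lambda}
\big\|\prox[\lambda\rho](\by)-\prox[\mu\rho](\by)\big\|\le\Big|1-\frac\lambda\mu\Big|\,\big\|\by-\prox[\mu\rho](\by)\big\| .
\end{equation}

\paragraph{The Gaussian Poincar\'e inequality.} If $\boldsymbol\xi$ is a standard Gaussian vector and $F$ is Lipschitz or continuously differentiable, then \cite[Theorem 3.20]{BLM13}
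\begin{equation}\label{eq:poincare}
\Var F(\boldsymbol\xi)\le\E\|\nabla F(\boldsymbol\xi)\|^2 .
\end{equation}

\paragraph{Gordon's inequality.} We state it in the form of \cite{TOH15} and recall the standard proof.

\begin{lemma}[\cite{Gor85,Gor88,TOH15}]\label{lem:gordon}
Let $S\subset\reals^p$ and $U\subset\reals^n$ be non-empty and compact, and let $\psi:S\times U\to\reals$ be continuous. Let $\bX\in\reals^{n\times p}$, $\bg\in\reals^n$ and $\bg'\in\reals^p$ have independent standard Gaussian entries. Put
\[
\Phi=\min_{\bh\in S}\max_{\bu\in U}\big\{\<\bu,\bX\bh\>+\psi(\bh,\bu)\big\},\qquad
\phi=\min_{\bh\in S}\max_{\bu\in U}\big\{\|\bh\|\<\bg,\bu\>+\|\bu\|\<\bg',\bh\>+\psi(\bh,\bu)\big\}.
\]
Then $\P(\Phi<c)\le2\P(\phi\le c)$ for all $c\in\reals$. If $S$ and $U$ are convex, and $\psi$ is convex in $\bh$ and concave in $\bu$, then also $\P(\Phi>c)\le2\P(\phi\ge c)$.
\end{lemma}

\begin{proof}
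Suppose first that $S$ and $U$ are finite. With one more independent standard Gaussian $g_0$, let $A_{\bh\bu}=\<\bu,\bX\bh\>+g_0\|\bh\|\|\bu\|$ and $\tilde A_{\bh\bu}=\|\bh\|\<\bg,\bu\>+\|\bu\|\<\bg',\bh\>$. The difference of their covariances,
\[
\Gamma_{\bh\bu,\bh'\bu'}=\E A_{\bh\bu}A_{\bh'\bu'}-\E\tilde A_{\bh\bu}\tilde A_{\bh'\bu'}
=\big(\|\bh\|\|\bh'\|-\<\bh,\bh'\>\big)\big(\|\bu\|\|\bu'\|-\<\bu,\bu'\>\big),
\]
is non-negative, and it vanishes when $\bh=\bh'$. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,c]$ and to $0$ on $[c+\eps,\infty)$. Set $F(x)=\prod_{\bh}\big(1-\prod_{\bu}\chi(x_{\bh\bu}+\psi(\bh,\bu))\big)$. Each factor is non-negative and non-decreasing, so $\partial_{\bh\bu}\partial_{\bh'\bu'}F\ge0$ when $\bh\ne\bh'$. With $A^t=\sqrt t\,A+\sqrt{1-t}\,\tilde A$, Gaussian integration by parts gives
\[
\frac{\mathrm d}{\mathrm dt}\E F(A^t)=\frac12\sum_{\bh,\bu,\bh',\bu'}\Gamma_{\bh\bu,\bh'\bu'}\,\E\,\partial_{\bh\bu}\partial_{\bh'\bu'}F(A^t)\ge0 .
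\]
Thus $\E F(A)\ge\E F(\tilde A)$. Letting $\eps\downarrow0$ yields $\P(\min_{\bh}\max_{\bu}(A+\psi)\le c)\le\P(\phi\le c)$. The event on the left contains $\{\Phi\le c,\ g_0\le0\}$, so $\P(\Phi\le c)\le2\P(\phi\le c)$.

For compact $S$ and $U$, apply this to finite $1/k$-nets. The corresponding values $\Phi_k,\phi_k$ converge pointwise to $\Phi,\phi$, by uniform continuity. Fatou's lemma gives $\P(\Phi<c)\le\liminf_k\P(\Phi_k\le c)\le2\limsup_k\P(\phi_k\le c)\le2\P(\phi\le c)$.

In the convex case, $-\Phi=\min_{\bu}\max_{\bh}\{\<\bh,-\bX^{\mathsf T}\bu\>-\psi\}$ by the minimax theorem \cite[Corollary 37.3.2]{Roc70}. The first inequality, applied to $(-\bX^{\mathsf T},-\bg',-\bg)$ with $S$ and $U$ exchanged, gives
\[
\P(\Phi>c)\le2\P\big(\max_{\bu}\min_{\bh}(\tilde A+\psi)\ge c\big)\le2\P(\phi\ge c).\qedhere
\]
\end{proof}

\end{document}
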